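# A short proof of the Beresnevich–Vaughan–Velani–Zorin bound for rational points near manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beresnevich, Vaughan, Velani and Zorin bounded the number of shifted rational points of fixed denominator near a curved $C^2$ manifold, and deduced a convergence theorem of Khintchine–Jarník type. We prove their bound in about a page, using only calculus. The exponential sums in the earlier proofs are replaced by subtracting one solution from its neighbours. The argument also removes the logarithmic factor and gives their stronger bound for hypersurfaces. We include a complete deduction of the convergence theorem.

## 1. Introduction

### Notation

Let $1\le m\le d$ and $n=d+m$. Let $K\subseteq[0,1]^d$ be a closed axis-parallel cube of positive volume, and let $f=(f_1,\dots,f_m):K\to\mathbb R^m$ be $C^2$. We write $|\cdot|$ for the maximum norm and $\|\cdot\|$ for the distance, in that norm, to the nearest integer vector.

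For $q\in\mathbb N$, $\delta>0$ and $\theta=(\lambda,\gamma)\in\mathbb R^d\times\mathbb R^m$, put
$$
P=P(q,\delta,\theta)=\{p\in K:\ qp-\lambda\in\mathbb Z^d,\ \ \|qf(p)-\gamma\|<\delta\}.
$$
When $K=[0,1]^d$ and $\delta=\psi(q)\le 1/2$, the number $\#P$ is the counting function $A(q,\psi,\theta)$ of [BVVZ]. Implied constants may depend on $f$, $K$ and the dimensions, but never on $q$, $\delta$ or $\theta$.

We use the two curvature conditions of [BVVZ]:
$$
\det\big(\partial_i\partial_1 f_j(x)\big)_{1\le i,j\le m}\neq0; \tag{C1}
$$
$$
m=1\quad\text{and}\quad \det\big(\partial_i\partial_j f(x)\big)_{1\le i,j\le d}\neq0. \tag{C2}
$$

### Results

**Theorem 1.** *If* (C1) *holds on $K$, then for all $q,\delta,\theta$,*
$$
\#P\ll \delta^m q^d+(q\delta)^{-1/2}q^d .
$$

**Theorem 2.** *If* (C2) *holds on $K$, then for all $q,\delta,\theta$,*
$$
\#P\ll \delta q^d+(q\delta)^{-d/2}q^d .
$$

The resulting convergence theorem for Hausdorff measures is Theorem 3 in §4.

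### Previous work

The main theorem of Beresnevich, Vaughan, Velani and Zorin [BVVZ, Theorem 1] is Theorem 1 with an extra factor $\max\{1,\log(q\delta)\}$ in the second term. Their Theorem 3 is our Theorem 2 with the $d$-th power of that factor. Their proof adapts an argument of Sprindžuk [Sp].

Simmons [Si, §§3–4] streamlined and generalised that proof. He showed that if the Hessian of $t\cdot f$ has rank at least $k$ on $K$ for every nonzero $t\in\mathbb R^m$, then
$$
\#P\ll q^d\max\big\{\delta,\ (q^{-1}\log^2q)^{k/(2m+k)}\big\}^m\qquad(q\ge2).
$$
His is the simplest earlier proof known to us. It covers more manifolds than (C1) and (C2) do, and we do not treat those additional cases.

Both proofs linearise $f$ on small boxes. They then majorise the condition $\|\cdot\|<\delta$ by Fejér kernels, expand over frequencies in $\mathbb Z^m$, estimate the resulting linear exponential sums, and integrate products of functions of the form $\min(r,\|\cdot\|^{-1})$. Huang [Hu] uses the same scheme, with Selberg polynomials, for space curves.

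Bounds without logarithms were known in special cases. They are classical for plane curves (see [Hx]), and Lettington [L] obtained them for convex hypersurfaces. For monotonic approximating functions, the convergence case of Khintchine's theorem is now known on all nondegenerate manifolds [BY, BD]. Those works use quantitative non-divergence and average over $q$, whereas Theorem 1 concerns each $q$ separately.

### What is new

The contribution is the proof, which eliminates all the Fourier-analytic steps just listed. Within a small box, we subtract one point of $P$ from the others. Each difference gives an integer $h$ for which $\|h\,\partial_1f(x)\|\ll\delta$ at *every* point $x$ of the box. For a given $h\ne0$, this inequality holds on a set of volume $O(\delta^m)$. Summing over $h$ proves Theorem 1. The removal of the logarithms is a by-product.

The scale of the boxes and the change of variables in the lemma below come from [Sp] and [BVVZ]. Evaluating the derivative at a variable point and integrating over that point is done in [Si]. Subtracting solutions is the familiar device of the pigeonhole principle, and differences have long been used to count integer points near plane curves (see [FT], [Hx]). No result from these sources is assumed.

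## 2. Proof of Theorem 1

For a $\mathbb Z^l$-periodic Borel set $E\subseteq\mathbb R^l$, write $\operatorname{dens}E=\operatorname{vol}(E\cap[0,1)^l)$.

**Lemma.** *Let $l\le d$, and let $g:K\to\mathbb R^l$ be $C^1$ with $\det(\partial_ig_j)_{1\le i,j\le l}\ne0$ on $K$. Then*
$$
\operatorname{vol}\big(g^{-1}(E)\big)\ll\operatorname{dens}E
$$
*for every $\mathbb Z^l$-periodic Borel set $E$, with a constant depending only on $g$ and $K$.*

*Proof.* Put $G(x)=(g(x),x_{l+1},\dots,x_d)$. By compactness, $|\det DG|\ge\eta$ for some $\eta>0$, and $G(K)\subseteq[-R,R]^d$ for some $R\in\mathbb N$. The map $G$ is injective near each $x_0\in K$, because $G(x)-G(y)=(DG(x_0)+o(1))(x-y)$ as $x,y\to x_0$ in $K$. So $K$ is a finite union of cubes $Q$ on each of which $G$ is injective. On each of them, changing variables gives
$$
\eta\operatorname{vol}\big(Q\cap g^{-1}(E)\big)\le\operatorname{vol}\big([-R,R]^d\cap(E\times\mathbb R^{d-l})\big)=(2R)^d\operatorname{dens}E.\qquad\square
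$$

*Proof of Theorem 1.* Put $r=\sqrt{q\delta}$. If $r<1$ or $\delta>1$, the trivial bound $\#P\le(q+1)^d$ suffices. We may therefore assume that $1\le r\le q$. Since $f$ is $C^2$, there is a constant $M$ such that
$$
|(Df(y)-Df(x))v|\le M\,|y-x|\,|v|\qquad(x,y\in K,\ v\in\mathbb R^d).
$$
Set $C=M+2$.

**Step 1: subtract.** Let $B\subseteq K$ be a box with all sides at most $r/q$, and let $p,p'\in P\cap B$. Then $v=q(p'-p)$ is an integer vector with $|v|\le r$. For any $x\in B$,
$$
|qf(p')-qf(p)-Df(x)v|
=\left|\int_0^1\big(Df(p+tv/q)-Df(x)\big)v\,dt\right|
\le \frac{Mr^2}{q}=M\delta .
$$
By the definition of $P$, we also have $\|qf(p')-qf(p)\|<2\delta$. Hence
$$
\|Df(x)v\|\le C\delta\qquad\text{for every }x\in B. \tag{1}
$$

**Step 2: count in one box.** Divide the first edge of $K$ into $\lfloor q/r\rfloor+1$ equal parts, and each other edge into $q+1$ equal parts. This cuts $K$ into $N\ll q^d/r$ congruent closed boxes. In each box $B$, the first side is shorter than $r/q$ and the other sides are shorter than $1/q$. So the points of $P\cap B$ differ only in their first coordinate.

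If $P\cap B$ is nonempty, let $p$ be its point with least first coordinate. Every other point of $P\cap B$ is $p+he_1/q$ for an integer $1\le h\le r$, where $e_1=(1,0,\dots,0)$. For each $h$ that occurs, (1) says that $B$ is contained in
$$
S_h=\{x\in K:\ \|h\,\partial_1f(x)\|\le C\delta\}.
$$
Thus
$$
\#(P\cap B)\le 1+\#\{h\in\mathbb Z:\ 1\le h\le r,\ B\subseteq S_h\}. \tag{2}
$$

**Step 3: sum over the boxes.** For each integer $h\ge1$, the set $\{y\in\mathbb R^m:\|hy\|\le C\delta\}$ is $\mathbb Z^m$-periodic and has density at most $(2C\delta)^m$. By (C1), the Lemma applies to $g=\partial_1f$. It gives $\operatorname{vol}S_h\ll\delta^m$, uniformly in $h$.

The boxes have disjoint interiors and volume $\operatorname{vol}(K)/N$, so $S_h$ contains $O(N\delta^m)$ of them. Summing (2) over all boxes gives
$$
\#P\ll N+rN\delta^m\ll \frac{q^d}{r}+\delta^mq^d .\qquad\square
$$

## 3. Proof of Theorem 2

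Keep $r$ and $C$ as above. Again we may assume $1\le r\le q$. Now divide *every* edge of $K$ into $\lfloor q/r\rfloor+1$ equal parts. This gives $N\ll(q/r)^d$ congruent cubes $B$ of side less than $r/q$. For $v\in\mathbb Z^d\setminus\{0\}$, put
$$
S_v=\{x\in K:\ \|v\cdot\nabla f(x)\|\le C\delta\}.
$$
Step 1 used no curvature condition. Subtracting any one point of $P\cap B$ from the others and applying (1), we get
$$
\#(P\cap B)\le1+\#\{v\in\mathbb Z^d:\ 0<|v|\le r,\ B\subseteq S_v\}.
$$

The periodic set $\{y\in\mathbb R^d:\|v\cdot y\|\le C\delta\}$ has density at most $2C\delta$, as one sees by integrating first in a coordinate $y_i$ with $v_i\neq0$. By (C2), the Lemma applies to $g=\nabla f$. So $\operatorname{vol}S_v\ll\delta$ uniformly in $v$, and $S_v$ contains $O(N\delta)$ of the cubes. There are at most $(3r)^d$ vectors $v$ to consider. Therefore
$$
\#P\ll N+r^dN\delta\ll \frac{q^d}{r^d}+\delta q^d.\qquad\square
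$$

## 4. The convergence theorem

To treat both conditions at once, put $k=1$ when working with (C1) and $k=d$ when working with (C2). Let
$$
\phi(q)=q^{-k/(2m+k)}.
$$

**Corollary.** *If* (C1) *holds on $K$, or* (C2) *holds on $K$, then for all $q,\delta,\theta$,*
$$
\#P(q,\delta,\theta)\ll q^d\max\{\delta,\phi(q)\}^m. \tag{3}
$$

*Proof.* Since $\#P$ is nondecreasing in $\delta$, we may assume $\delta\ge\phi(q)$. Then $(q\delta)^{-k/2}\le\delta^m$, and Theorem 1 or 2 applies. $\square$

This contains Corollaries 1 and 4 of [BVVZ].

Now let $f:[0,1]^d\to\mathbb R^m$ be $C^2$, and let $\mathcal M\subset\mathbb R^n$ be its graph. Let $\psi:\mathbb N\to[0,\infty)$ tend to $0$. We do not assume that $\psi$ is monotonic. Define
$$
\mathcal S(\psi,\theta)=\{y\in\mathbb R^n:\ \|qy-\theta\|<\psi(q)\text{ for infinitely many }q\in\mathbb N\},
$$
and write $\mathcal H^s$ for $s$-dimensional Hausdorff measure.

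**Theorem 3.** *Let $0<s\le d$. Fix one of the conditions* (C1), (C2), *and suppose that it holds on $[0,1]^d$ outside an $\mathcal H^s$-null set. If*
$$
\sum_{q=1}^\infty q^d\max\{\psi(q),\phi(q)\}^m\left(\frac{\psi(q)}q\right)^s<\infty, \tag{4}
$$
*then $\mathcal H^s(\mathcal M\cap\mathcal S(\psi,\theta))=0$ for every $\theta\in\mathbb R^n$.*

*Proof.* We use the standard covering argument, as in [BVVZ] and [Si]. The set where the chosen condition holds is relatively open in $[0,1]^d$, so it is a countable union of closed cubes. Fix one of them, $K=\prod_i[u_i,w_i]$, and put
$$
X_q=\{x\in K:\ \|q(x,f(x))-\theta\|<\psi(q)\}.
$$
The map $x\mapsto(x,f(x))$ is Lipschitz, so it preserves $\mathcal H^s$-null sets. It therefore suffices to prove that $\mathcal H^s(\limsup_q X_q)=0$.

Let $x\in X_q$, and choose $a\in\mathbb Z^d$ with $|qx-\lambda-a|<\psi(q)$. The point $(a+\lambda)/q$ may lie outside $K$. So define $p\in K$ by taking $p_i$ to be the point of $[u_i,w_i]$ nearest to $(a_i+\lambda_i)/q$. If $L$ is a Lipschitz constant for $f$, then
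$$
|x-p|<\psi(q)/q\qquad\text{and}\qquad \|qf(p)-\gamma\|<(1+L)\psi(q).
$$
Thus $p\in P\big(q,(1+L)\psi(q),(\lambda',\gamma)\big)$ for one of the at most $3^d$ vectors $\lambda'$ with $\lambda_i'\in\{\lambda_i,qu_i,qw_i\}$.

Since (3) is uniform in the shift, $X_q$ is covered by $O\big(q^d\max\{\psi(q),\phi(q)\}^m\big)$ cubes of side $2\psi(q)/q$. For any $q_0$, the cubes with $q\ge q_0$ cover $\limsup_qX_q$. The sum of the $s$-th powers of their diameters is at most a constant times the tail of (4), which tends to $0$ as $q_0\to\infty$. $\square$

### Recovering the metric results of [BVVZ]

Keep the curvature hypothesis of Theorem 3, and suppose that
$$
\sum_{q=1}^\infty q^n\left(\frac{\psi(q)}q\right)^{s+m}<\infty. \tag{5}
$$

**With a lower bound on $\psi$.** If $\psi(q)\ge\phi(q)$ for all large $q$ in the support of $\psi$, then (4) and (5) have the same terms for large $q$. With $k=1$ this proves [BVVZ, Theorem 2]. The hypothesis there is $\psi(q)\ge q^{-1/(2m+1)}(\log q)^{2/(2m+1)}$ on the support, and we need only $\psi(q)\ge q^{-1/(2m+1)}$.

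**Without a lower bound on $\psi$.** The $q$-th term of (4) vanishes off the support of $\psi$, and it is always at most
$$
q^n\left(\frac{\psi(q)}q\right)^{s+m}+q^{\,n-\sigma},
\qquad\text{where }\ \sigma=(s+m)\,\frac{2m+2k}{2m+k}.
$$
So (5) implies (4) whenever $\sigma>n+1$. If $\psi$ is supported on the powers of $2$, then $\sigma>n$ suffices. Solving for $s$, we find that (5) implies $\mathcal H^s(\mathcal M\cap\mathcal S(\psi,\theta))=0$ in each of the following cases.

| Condition | Support of $\psi$ | Range of $s\le d$ | Result of [BVVZ] obtained |
|---|---|---|---|
| (C1) | powers of $2$ | $s>d-\frac{n}{2(m+1)}$ | Corollary 2 |
| (C1) | arbitrary | $s>\frac{dm}{m+1}+\frac{n+1}{2(m+1)}$ | Corollary 3 |
| (C2) | arbitrary | $s>\frac{n-1}{2}+\frac{n+1}{2n}$ | Corollary 5 |

The second row allows $s=d$ exactly when $d>(n+1)/2$, and for $s=d$ the series (5) is $\sum_q\psi(q)^n$. Hence a manifold of dimension $d>(n+1)/2$ that satisfies (C1) almost everywhere is of Khintchine type for convergence. As Simmons [Si] observed, these conclusions do not require $\psi$ to be monotonic.
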